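# A fibrewise criterion for the GKM description of equivariant fibre bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Sabatini and Zara describe the equivariant cohomology of an equivariantly formal bundle $M$ over a GKM manifold $B$ by edge conditions on the fibres $F_p$ over the fixed points. We replace formality by a necessary and sufficient condition on these fibres. If a certain holonomy representation is trivial, their description holds exactly when any two weights at each fixed point $p$ form a regular sequence on $H_T^*(F_p)$. The holonomy is automatically trivial over Hamiltonian, toric and homogeneous bases and for two-dimensional tori. We prove the analogous criterion for every initial segment of an Atiyah–Bredon sequence for bundles, and a Leray–Hirsch theorem with relations. Examples show that the holonomy hypothesis cannot be omitted and that formality of $M$ alone does not imply the description.

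## 1. Introduction

### 1.1. Setting

Cohomology has rational coefficients. Let $T$ be a torus of rank $r$ and put $R=H^*(BT)$.

A *GKM manifold* is a closed connected orientable $T$-manifold $B$ with $H^{\rm odd}(B)=0$, finitely many fixed points, and pairwise independent weights at each fixed point. The action need not be effective. The vertices of its graph $\Gamma$ are the fixed points. Each edge $e$ corresponds to an invariant two-sphere with weight $\pm\alpha_e$, fixed by a subtorus $T_e$ of codimension one.

A *bundle* means a smooth $T$-equivariant fibre bundle $\pi\colon M\to B$ over a GKM manifold, with closed connected fibre $F$, such that $\pi_1(B)$ acts trivially on $H^*(F)$. The last condition is automatic for simply connected $B$, the case considered in [GSZ]. Write
$$A=H_T^*(B),\qquad N=H_T^*(M),\qquad N_p=H_T^*(F_p),\quad F_p=\pi^{-1}(p).$$

Let $e$ join $p$ and $q$. Parallel transport along a meridian, for an invariant connection, identifies $F_p$ and $F_q$ as $T_e$-spaces. Put $N_e=H^*_{T_e}(F_p)=H^*_{T_e}(F_q)$. Restriction gives a ring homomorphism
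$$\rho\colon N\to\mathcal G=\Big\{(c_p)\in\bigoplus_pN_p:\ c_p,c_q\text{ agree in }N_e\text{ for every edge }e\text{ joining }p,q\Big\}.$$
We say that *the GKM description holds* if

* **(G1)** $N_p/\alpha_eN_p\to N_e$ is an isomorphism whenever $p$ is an endpoint of $e$, and
* **(G2)** $\rho$ is an isomorphism.

Condition (G1) supplies the identification $N_p/\alpha_eN_p=N_q/\alpha_eN_q$ used in [GSZ] to state the edge conditions.

### 1.2. Previous results

Theorem 1.1 of Guillemin–Sabatini–Zara [GSZ] asserts the GKM description when $M$ is equivariantly formal, that is, when $N$ is free over $R$. For balanced bundles whose fibres are also equivariantly formal, they give a tensor product formula for $N$. The related papers [GSZ2, GKWZ] treat total spaces that are themselves GKM.

Three other results weaken formality in related settings.

* Allday–Franz–Puppe [AFP, Theorem 1.1] consider the filtration of a $T$-space $X$ by its own orbit dimensions. Its Atiyah–Bredon sequence is exact at the first $j$ positions if and only if $H_T^*(X)$ is a $j$-th syzygy over $R$. In particular, the Chang–Skjelbred description holds exactly when $H_T^*(X)$ is reflexive. See [Fr] for a survey.
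* Goertsches–Töben [GT] treat Cohen–Macaulay actions, replacing the fixed points by the orbits of least dimension.
* Harada–Henriques–Holm [HHH] give a sufficient condition for spaces built from Thom spaces, with suitable attaching maps and pairwise coprime Euler classes that are not zero divisors. If $B$ has an invariant Morse function, their induction can be adapted to give the "if" direction of Theorem A. I do not claim that special case as new.

### 1.3. New results

Call $\pi$ **$j$-regular** if, for every $p\in B^T$, any linearly independent family of at most $j$ weights of $T_pB$ is a regular sequence on $N_p$. The Gysin sequence gives, up to a degree shift,
$$0\to N_p/\alpha_eN_p\to N_e\to\ker(\alpha_e\colon N_p\to N_p)\to0 .$$
Thus (G1) is equivalent to $1$-regularity.

A *face* of $B$ is a component $Z$ of the fixed set of a subtorus. Its *rank* is the largest dimension of an orbit in $Z$. Let $\Pi(B)$ be the quotient of $\pi_1(\Gamma)$ by the normal subgroup generated by the loops contained in faces of rank two.

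**Theorem A.** *Suppose $\Pi(B)=1$. Then the GKM description holds for a bundle over $B$ if and only if the bundle is $2$-regular.*

No hypothesis is made on $H_T^*(M)$. The group $\Pi(B)$ is trivial if $r\le2$, or if $B$ is Hamiltonian, toric, quasitoric or an equal-rank homogeneous space (Proposition 5.1).

Theorem A follows from a result for arbitrary $B$. Put $R_p=R$ and $R_e=R/\alpha_e$, regarded as $A$-algebras by restriction. If $\pi$ is $1$-regular, then $\alpha_e$ is regular on $R$, $N_p$ and $N_q$. Hence the natural maps
$$\operatorname{Tor}^R(N_p,\mathbb Q)\to\operatorname{Tor}^{R_e}(N_e,\mathbb Q)\leftarrow\operatorname{Tor}^R(N_q,\mathbb Q)$$
are isomorphisms. They define a local system $\mathcal B$ of bigraded vector spaces on $\Gamma$. We call its monodromy the **holonomy** of $\pi$. Unlike the holonomy in [GSZ], it does not require the bundle to be balanced.

Let $B_i$ be the union of the orbits of dimension at most $i$ in $B$, and put $M_i=\pi^{-1}(B_i)$. This is generally not the orbit filtration of $M$. The connecting maps give a complex
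$$0\to H_T^*(M)\to H_T^*(M_0)\to H_T^{*+1}(M_1,M_0)\to\dots\to H_T^{*+j-1}(M_{j-1},M_{j-2}).\tag{$\mathrm{AB}_j$}$$

**Theorem B.** *Let $\pi$ be a $1$-regular bundle over any GKM manifold. Its holonomy factors through $\Pi(B)$. It is trivial if and only if*
$$\operatorname{Tor}^A_s(N,R_p)=0\quad\text{for all }s\ge1\text{ and all }p\in B^T.\tag{$*$}$$
*In that case the following hold.*

1. *$N\otimes_AR_p\cong N_p$, so $H_T^*(M)\to H_T^*(F_p)$ is onto. The minimal free resolution of $N$ over $A$ is finite, and applying $-\otimes_AR_p$ gives the minimal free resolution of $N_p$. In particular, the Hilbert series of $N$ is the product of those of $H^*(B)$ and $N_p$.*
2. *For every $j\ge1$, the sequence $(\mathrm{AB}_j)$ is exact if and only if $\pi$ is $j$-regular.*
3. *$N$ is a $j$-th syzygy over $R$ if and only if every $N_p$ is.*

Corollary 4.1 deduces an exact criterion for the tensor product formula of [GSZ]. The last theorem shows what happens when the hypotheses are dropped.

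**Theorem C.**

1. *There is a bundle $S^7\times S^7\to S^4\times S^4$ with equivariantly formal total space for which $\rho$ is not onto. Thus [GSZ, Theorem 1.1], as stated in the arXiv version, needs an additional hypothesis.*
2. *For every bundle with $N$ reflexive over $R$, one has $\mathcal G\cong N\oplus\operatorname{Tors}_R\mathcal G$. If the bundle is also $1$-regular, the GKM description holds.*
3. *For every $j\ge1$ there is a $j$-regular bundle over a simply connected GKM manifold for which $\rho$ is not injective.*

Part 2 is a short consequence of [AFP]. It repairs the theorem of [GSZ] and shows that, for equivariantly formal $M$, torsion in $\mathcal G$ is the only obstruction to (G2). Part 3 shows that the hypotheses on $\Pi(B)$ in Theorem A and on the holonomy in Theorem B cannot be omitted. I do not obtain a fibrewise criterion when the holonomy is nontrivial.

## 2. Preliminaries

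We write $[L]^d$ for the degree $d$ part of a graded module. For Tor groups this refers to the internal degree. Standard commutative algebra is taken from [BH].

The ring $A$ is evenly graded, and is finite and free over $R$. The module $N$ is finitely generated over $R$, hence over $A$.

### 2.1. The resolution of $A$ by faces

Every face $Z$ is again a GKM manifold and contains a fixed point (cf. [MP, Lemma 2.2]). Let $T_Z$ be the largest subtorus fixing $Z$, and put
$$R_Z=H^*(BT_Z)=R/I_Z.$$
Restriction to any point of $Z$ makes $R_Z$ an $A$-algebra, independently of the point. If $Z$ has rank $i$ and $p\in Z^T$, then $I_Z$ is generated by $i$ independent weights at $p$. Conversely, any $i$ independent weights at $p$ generate $I_Z$ for a face $Z\ni p$ of rank $i$.

Put $D^i=H_T^{*+i}(B_i,B_{i-1})$. Since $A$ is free over $R$, the theorem of Atiyah and Bredon (see [AFP, Theorem 1.1]) gives an exact sequence of graded $A$-modules
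$$0\to A\to D^0\to D^1\to\dots\to D^r\to0.$$
Here $D^0=\bigoplus_pR_p$ and $D^1=\bigoplus_eR_e$, and the map between them takes differences along edges. In particular $\Gamma$ is connected. With $C^i=\ker(D^i\to D^{i+1})$, we have
$$0\to C^i\to D^i\to C^{i+1}\to0,\qquad C^0=A,\quad C^{r+1}=0.\tag{2.1}$$

**Lemma 2.1.** *The $A$-module $D^i$ has a finite filtration whose quotients are copies of modules $R_Z$, with $Z$ of rank $i$, shifted so that their generators have nonnegative degree. Every face of rank $i$ occurs.*

*Proof.* By excision, $D^i=\bigoplus_ZH_T^{*+i}(Z,Z_{i-1})$, where $Z$ runs over the faces of rank $i$. Write $T=T_Z\times T'$. Then
$$H_T^*(Z,Z_{i-1})=R_Z\otimes V,\qquad V=H_{T'}^*(Z,Z_{i-1}).$$
The space $V$ is finite-dimensional because $T'$ acts locally freely on $Z\setminus Z_{i-1}$. This is a nonempty orientable manifold, so $H^*(Z,Z_{i-1})\ne0$. The Serre spectral sequence, in the lowest nonzero degree, gives $V\neq0$.

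Filter $R_Z\otimes V$ by the degree in $V$. The ring $A$ acts through $H_T^*(Z)=R_Z\otimes H^*_{T'}(Z)$, so it acts on the quotients through $R_Z$.

It remains to see that $D^i$ vanishes in negative degrees. This is clear for $i=0$. For $i>0$, the summand belonging to $Z$ is the last term of the Atiyah–Bredon sequence of $Z$, hence a quotient of $D^{i-1}(Z)$. Induction on $i$, over all GKM manifolds, finishes the proof. ∎

### 2.2. The Eilenberg–Moore spectral sequence

For a fibration with finite-type fibre cohomology and nilpotent monodromy, the cochains of a pullback are computed by the derived tensor product over the cochains of the base [Dw; Ha, Chapter 20]. This applies to $M_T\to B_T$ and extends to pairs by the five lemma.

Thus, for $(X,Y)=(B_i,B_{i-1})$ or $(\{p\},\emptyset)$, there is a convergent spectral sequence
$$[\operatorname{Tor}^A_s(N,H_T^*(X,Y))]^d\ \Longrightarrow\ H_T^{d-s}(\pi^{-1}X,\pi^{-1}Y).\tag{2.2}$$
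Its differentials lower $s$ and raise the total degree $d-s$ by one. Its edge map is the cup product
$$N\otimes_AH_T^*(X,Y)\to H_T^*(\pi^{-1}X,\pi^{-1}Y).$$
In particular, if all terms with $s\ge1$ and $d-s<n$ vanish, the edge map is bijective in degrees less than $n$.

### 2.3. The edge conditions

**Lemma 2.2.** *$\mathcal G$ is the kernel of $H_T^*(M_0)\to H_T^{*+1}(M_1,M_0)$. Hence (G2) is equivalent to exactness of $(\mathrm{AB}_2)$.*

*Proof.* The target is a direct sum over edges. So a tuple lies in the kernel if and only if, for each edge $e$, the pair $(c_p,c_q)$ extends over the preimage of the corresponding sphere.

The preimages of the two hemispheres retract equivariantly onto $F_p$ and $F_q$. By Mayer–Vietoris, the pair extends if and only if the two classes agree over the equator $Tx$. The equivariant cohomology over the equator is $H^*_{T_x}(F_x)$. This injects into $H^*_{T_e}(F_x)=N_e$, because $T_e$ has finite index in the stabilizer $T_x$. ∎

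## 3. Holonomy and the vanishing of Tor

The main step is the following proposition. The lowest nonvanishing Tor groups will form a local system on $\Gamma$. The hypothesis forces it to have a nonzero global section, and the Atiyah–Bredon sequence forbids one.

**Proposition 3.1.** *Let $\pi$ be $1$-regular. If its holonomy is trivial, or if $B$ has rank at most two, then $(*)$ holds.*

*Proof.* We may assume that $B$ is not a point. For a face $Z$ put
$$U_b(Z)=\operatorname{Tor}_b^A(N,R_Z),\qquad L_Z=U_0(Z)=N\otimes_AR_Z.$$
We regard vertices and edges as faces. The minimal resolution of $N$ shows that $[U_b(Z)]^d=0$ for $d<2b$.

Suppose $(*)$ fails. Let $n$ be the least value of $d-b$ for which $b\ge1$ and $[U_b(p)]^d\ne0$ for some $p$. Choose a pair $(b,d)=(s,m)$ attaining it. Thus $s\ge1$ and $m=n+s$. For a vertex or edge $Y$, put
$$W_Y=[U_s(Y)]^m.$$

**Step 1: low degrees.** By (2.2), $L_p\to N_p$ is bijective in degrees less than $n$. So is $L_e\to N_e$, because $L_e=L_p/\alpha_eL_p$ and $N_e=N_p/\alpha_eN_p$. Also, each weight at $p$ acts injectively on $[L_p]^d$ for $d<n$, because it acts injectively on $N_p$.

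If $Z\ni p$ has rank $i\ge1$, it follows that
$$[\operatorname{Tor}^R_t(L_p,R_Z)]^d=0\quad\text{for }t\ge i,\ d\le n+t.\tag{3.1}$$
Indeed, this is Koszul homology on $i$ weights. It vanishes for $t>i$. For $t=i$ it consists of the elements of $[L_p]^{d-2i}$ killed by these weights, and $d-2i<n$.

Next, for every vertex or edge $Y$,
$$[U_b(Y)]^d=0\quad\text{for }b\ge1,\ d-b<n.\tag{3.2}$$
For vertices this is the choice of $n$. For edges use the exact sequence
$$[U_b(p)]^d\to[U_b(e)]^d\to[U_{b-1}(p)]^{d-2}\xrightarrow{\alpha_e}[U_{b-1}(p)]^d.$$
The first term is zero. The third is zero if $b\ge2$, and the last map is injective if $b=1$.

**Step 2: change of rings.** Let $Y$ be a vertex or edge, and let $S$ be a quotient of $R_Y$ by linear forms. Consider the spectral sequence
$$E^2_{a,b}=\operatorname{Tor}^{R_Y}_a(U_b(Y),S)\ \Longrightarrow\ \operatorname{Tor}^A_{a+b}(N,S).$$
By the Koszul resolution, $[E^2_{a,b}]^d$ is a subquotient of a sum of copies of $[U_b(Y)]^{d-2a}$.

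Suppose $d\le m$, $b\ge1$ and $a+b\ge s$. Then (3.2) shows that this term vanishes unless $(a,b,d)=(0,s,m)$. The exceptional term is $W_Y$, since $[U_s(Y)]^{m-2}=0$. We obtain injections
$$[\operatorname{Tor}^A_t(N,S)]^d\hookrightarrow[\operatorname{Tor}^{R_Y}_t(L_Y,S)]^d\qquad(t>s,\ d\le m)\tag{3.3}$$
and an exact sequence
$$[\operatorname{Tor}^{R_Y}_{s+1}(L_Y,S)]^m\xrightarrow{\partial}W_Y\to[\operatorname{Tor}^A_s(N,S)]^m\to[\operatorname{Tor}^{R_Y}_s(L_Y,S)]^m.\tag{3.4}$$
These are natural with respect to $R_p\to R_e$.

Take $Y=p$ and $S=R_e$ in (3.4). The outer terms vanish by (3.1), so $W_p\to W_e$ is an isomorphism. Thus $W$ is a nonzero local system on $\Gamma$.

**Step 3: $W$ has a nonzero global section.** Suppose first that $B$ has rank at most two. Take $Y=p$ and $S=R_B$ in (3.4). The first term vanishes by (3.1), since $s+1\ge2$. So $W$ embeds in the constant system $[U_s(B)]^m$ and is itself constant.

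Suppose instead that the holonomy is trivial. Take $S=\mathbb Q$. Then (3.4) maps $W$ to the constant system $[\operatorname{Tor}^A_s(N,\mathbb Q)]^m$. Let $W'$ be the kernel. If $W'=0$, then $W$ is constant.

Otherwise, consider the source of $\partial$. By the Koszul resolution, it depends only on $L_Y$ in degrees at most $m-2s=n-s<n$. Step 1 therefore identifies it with
$$[\operatorname{Tor}^{R_Y}_{s+1}(N_Y,\mathbb Q)]^m,$$
compatibly with the maps from vertices to edges. These spaces form a homogeneous component of the constant system $\mathcal B$. So $W'$ is a nonzero quotient of a constant system and has a nonzero global section.

**Step 4: $W$ has no nonzero global section.** The global sections of $W$ are the kernel of the composite
$$[\operatorname{Tor}^A_s(N,D^0)]^m\to[\operatorname{Tor}^A_s(N,C^1)]^m\to[\operatorname{Tor}^A_s(N,D^1)]^m.\tag{3.5}$$
The first map is injective because $\operatorname{Tor}_s^A(N,A)=0$.

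Let $Z$ have rank $i\ge2$ and put $t=s+i-1$. Then $t>s$ and $t\ge i$. By (3.3) and (3.1), $[U_t(Z)]^d=0$ for all $d\le m$. Since the shifts in Lemma 2.1 are nonnegative,
$$[\operatorname{Tor}^A_{s+i-1}(N,D^i)]^m=0\qquad(i\ge2).$$
Descending induction using (2.1) gives the same vanishing with $C^i$ in place of $D^i$. In particular $[\operatorname{Tor}^A_{s+1}(N,C^2)]^m=0$. So the second map in (3.5) is injective too. This contradicts Step 3. ∎

**Proof of the holonomy assertions and part 1 of Theorem B.** Assume $(*)$. By (2.2), $N\otimes_AR_p\cong N_p$. Let $P_\bullet\to N$ be the minimal free resolution over $A$. Then $P_\bullet\otimes_AR_p$ is a minimal free resolution of $N_p$ over $R$, so $P_\bullet$ is finite. The formula for Hilbert series follows, since $A\cong H^*(B)\otimes R$ as a graded $R$-module. This proves part 1.

Since $\alpha_e$ is regular on $N_p$, the complex $P_\bullet\otimes_AR_e$ is a minimal free resolution of $N_e$. So every stalk of $\mathcal B$ is identified with $P_\bullet\otimes_A\mathbb Q$, compatibly with the maps from vertices to edges. Hence the holonomy is trivial. The converse is Proposition 3.1.

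Finally, let $\pi$ be any $1$-regular bundle and $Z$ a face of rank two. The restriction of $\pi$ to $Z$ is a $1$-regular bundle, and its local system is the restriction of $\mathcal B$. It satisfies $(*)$ by Proposition 3.1, so its holonomy is trivial. Thus the holonomy of $\pi$ factors through $\Pi(B)$. ∎

## 4. The exactness criterion

In this section $\pi$ is $1$-regular with trivial holonomy.

For a prime $\mathfrak r\subset R$ and a vertex $p$, let $\mathfrak q$ be the preimage of $\mathfrak r$ under $A\to R_p$. Then $\mathfrak q\cap R=\mathfrak r$. By $(*)$, a minimal resolution of $N_{\mathfrak q}$ becomes a minimal resolution of $(N_p)_{\mathfrak r}$ after base change. Hence
$$\operatorname{pd}_{A_{\mathfrak q}}N_{\mathfrak q}=\operatorname{pd}_{R_{\mathfrak r}}(N_p)_{\mathfrak r}<\infty.\tag{4.1}$$

We use Auslander's depth formula [Au, Theorem 1.2]. If $L,C$ are nonzero finitely generated modules over a noetherian local ring, $\operatorname{pd}L<\infty$, and $\operatorname{Tor}_{>0}(L,C)=0$, then
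$$\operatorname{depth}C=\operatorname{depth}(L\otimes C)+\operatorname{pd}L.$$

**Proof of Theorem B(2).** If $Z\ni p$ has rank $i$, then $(*)$ gives
$$\operatorname{Tor}^A_s(N,R_Z)=\operatorname{Tor}^R_s(N_p,R_Z).$$
This is Koszul homology on $i$ independent weights at $p$. If $\pi$ is $k$-regular, it vanishes for $s>\max(0,i-k)$. Lemma 2.1 and descending induction in (2.1) then give
$$\operatorname{Tor}^A_s(N,D^i)=\operatorname{Tor}^A_s(N,C^i)=0\quad\text{for }s>\max(0,i-k).\tag{4.2}$$

By (2.2), the cup product identifies $N\otimes_AD^i$ with $H_T^{*+i}(M_i,M_{i-1})$ for $i\le k$, compatibly with the connecting maps. Thus $(\mathrm{AB}_{k+1})$ is the complex
$$0\to N\to N\otimes_AD^0\to\dots\to N\otimes_AD^k.$$
By (4.2), the sequences (2.1) with $i\le k-1$ remain exact after tensoring with $N$. So $(\mathrm{AB}_k)$ is exact, which proves sufficiency. Moreover, the homology of $(\mathrm{AB}_{k+1})$ at $N\otimes_AD^{k-1}$ is
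$$\ker(N\otimes_AC^k\to N\otimes_AD^k)=\operatorname{Tor}_1^A(N,C^{k+1}).\tag{4.3}$$

We prove necessity by induction on $j$. The case $j=1$ is our standing assumption. Let $j\ge2$ and suppose $(\mathrm{AB}_j)$ is exact. By induction $\pi$ is $(j-1)$-regular. Equations (4.2) and (4.3), with $k=j-1$, give
$$\operatorname{Tor}^A_{>0}(N,C^j)=0.$$

Let $\alpha_1,\dots,\alpha_j$ be independent weights at $p$, generating $I_Z$. Let $\mathfrak r\supset I_Z$ be a prime of height $h$ in the support of $N_p$, and define $\mathfrak q$ as above.

We claim that $C^j_{\mathfrak q}\ne0$. Put $\mathfrak p=\ker(A\to R_Z)\subset\mathfrak q$. By Lemma 2.1, $D^j_{\mathfrak p}\ne0$. On the other hand, $D^{j+1}_{\mathfrak p}=0$, because the support of $D^{j+1}$ has dimension less than $r-j=\dim A/\mathfrak p$. Hence $C^j_{\mathfrak p}\neq0$, proving the claim.

For every face $Z'$ of rank $j$, the module $(R_{Z'})_{\mathfrak q}$ is zero or has dimension $h-j$. So $\dim C^j_{\mathfrak q}\le h-j$. Auslander's formula and (4.1) give
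$$\operatorname{pd}(N_p)_{\mathfrak r}=\operatorname{pd}N_{\mathfrak q}\le\operatorname{depth}C^j_{\mathfrak q}\le h-j.$$
By Auslander–Buchsbaum, $\operatorname{depth}(N_p)_{\mathfrak r}\ge j$. This holds for all such $\mathfrak r$, so $I_Z$ has grade $j$ on $N_p$. Its homogeneous generators $\alpha_1,\dots,\alpha_j$ therefore form a regular sequence on $N_p$. ∎

**Proof of Theorem B(3).** Since $A$ embeds in $\bigoplus_pR_p$, every prime of $A$ contains the kernel of some map $A\to R_p$. So every prime $\mathfrak q$ over $\mathfrak r$ has the form used in (4.1). As $A$ is finite and free over $R$, we have $\operatorname{depth}A_{\mathfrak q}=\operatorname{ht}\mathfrak r$. Auslander–Buchsbaum and (4.1) give
$$\operatorname{depth}_{R_{\mathfrak r}}N_{\mathfrak r}=\min_{\mathfrak q\cap R=\mathfrak r}\operatorname{depth}_{A_{\mathfrak q}}N_{\mathfrak q}=\min_p\operatorname{depth}_{R_{\mathfrak r}}(N_p)_{\mathfrak r},$$
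where the zero module has infinite depth. A finitely generated $R$-module $L$ is a $j$-th syzygy if and only if $\operatorname{depth}L_{\mathfrak r}\ge\min(j,\operatorname{ht}\mathfrak r)$ for all $\mathfrak r$. The assertion follows. ∎

**Proof of Theorem A.** Each side of the equivalence implies $1$-regularity. Since $\Pi(B)=1$, the holonomy is then trivial. Apply Lemma 2.2 and Theorem B(2) with $j=2$. ∎

### Balanced bundles

Following [GSZ], a bundle is *balanced* if the $T_e$-equivariant isotopy class of transport along each edge contains a diffeomorphism $f_e$ with
$$f_e(tx)=\tau_e(t)f_e(x),$$
where $\tau_e$ is an automorphism of $T$ restricting to the identity on $T_e$. Choose these data, taking inverses for reversed edges. Loops at $p$ then give a group $W_p$ acting compatibly on $R$ and $N_p$. Transporting invariants along paths gives compatible ring maps $R^{W_p}\to A$ and $N_p^{W_p}\to\mathcal G$, as in [GSZ, §5].

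**Corollary 4.1.** *Let $\pi$ be balanced and $2$-regular, with trivial holonomy in the sense of §1.3. Then*
$$\Phi\colon H_T^*(F_p)^{W_p}\otimes_{R^{W_p}}H_T^*(B)\to\mathcal G=H_T^*(M)$$
*is an isomorphism if and only if the multiplication map $\mu\colon N_p^{W_p}\otimes_{R^{W_p}}R\to N_p$ is an isomorphism.*

*Proof.* By Theorem B(1), $\mu=\Phi\otimes_AR_p$. This proves one direction. If $\mu$ is bijective, graded Nakayama shows that $\Phi$ is onto. Then $\operatorname{Tor}_1^A(N,R_p)=0$ gives $\ker\Phi\otimes_AR_p=0$, so $\ker\Phi=0$. ∎

## 5. When the holonomy is trivial

**Proposition 5.1.** *The group $\Pi(B)$ is trivial in each of the following cases.*

1. *$B$ has rank at most two.*
2. *$B$ has an invariant Morse function, for example if it is Hamiltonian.*
3. *$B$ is a quasitoric manifold or a smooth complete toric variety, not necessarily projective.*
4. *$B=G/K$, where $K\subset G$ are compact connected groups with common maximal torus $T$.*

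*Over any $B$, a $1$-regular bundle has trivial holonomy if $\dim\operatorname{Tor}^R(N_p,\mathbb Q)=\dim H^*(F)$ for some $p$.*

For Hamiltonian GKM$_3$ manifolds, case 2 is due to Goertsches–Solomadin [GS], by a similar argument.

*Proof.* Case 1 is immediate.

In case 2, let $f$ be the Morse function. Its restriction to a face $Z$ is Morse, with critical set $Z^T$ and even indices. It therefore has a unique local minimum. Every other vertex of $Z$ has a descending edge in $Z$, and so is joined to that minimum by a descending path in $Z$.

We show by induction on $f(v)$ that any two descending paths from $v$ to the minimum of $B$ agree modulo loops in rank-two faces. Their first edges lie in a common face $Z$ of rank at most two. By induction, we may replace their tails by paths that descend inside $Z$ to its minimum and then follow a common route. The resulting paths differ by a loop in $Z$. This completes the induction. Every edge is homotopic to one descending path followed by the inverse of another, so $\Pi(B)=1$.

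In case 3, the graph with its rank-two faces filled in is the two-skeleton of a cell decomposition of the ball $B/T$. It is therefore simply connected.

In case 4, the map $G/T\to G/K$ takes faces into faces of no larger rank. By the description of the graphs in [GSZ, §4], edges lift, and the vertices over a given vertex are connected within the fibre. Hence $\Pi(G/T)\to\Pi(G/K)$ is onto. Case 2 applies to $G/T$.

For the last assertion, all stalks of $\mathcal B$ have the same dimension. So the Eilenberg–Moore spectral sequences
$$\operatorname{Tor}^R(N_p,\mathbb Q)\Rightarrow H^*(F_p),\qquad\operatorname{Tor}^{R_e}(N_e,\mathbb Q)\Rightarrow H^*(F_p)$$
all degenerate. By naturality, $\mathcal B$ is an associated graded of the local system $p\mapsto H^*(F_p)$, which is constant. ∎

**Example 5.2.** Over any GKM manifold, let $M$ be the unit circle bundle of an equivariant line bundle with nonzero weight $\lambda_p$ at each vertex. Then $M$ has no fixed points, so $N$ is a torsion module. We have $N_p=R/\lambda_p$, whose Tor has total dimension two.

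The bundle is $j$-regular exactly when no $\lambda_p$ lies in the span of at most $j$ weights at $p$. Hence the GKM description holds if and only if no $\lambda_p$ lies in the span of at most two weights at $p$.

For $B=(S^2)^r$ with weights $t_1,\dots,t_r$, take the constant weight $t_1+\dots+t_{j+1}$, where $1\le j<r$. Then $(\mathrm{AB}_j)$ is exact and $(\mathrm{AB}_{j+1})$ is not.

## 6. Equivariantly formal total spaces

**Proof of Theorem C(1).** Let $T=S^1\times S^1$, with $S^1\subset\mathbb C\subset\mathbb H$ and $R=\mathbb Q[x,y]$. For $k=1,2$, let $T$ act on $S^7\subset\mathbb H^2$ by
$$(a,b)\cdot(u,v)=(aub^{-k},\,b^kvb^{-k}).$$
The Hopf map $(u,v)\mapsto uv^{-1}\in\mathbb H\cup\{\infty\}$ is equivariant for the action $w\mapsto awb^{-k}$, whose weights are $x\pm ky$.

Let $\pi$ be the product of these two bundles. The weights $x\pm y$, $x\pm2y$ are pairwise independent, so $S^4\times S^4$ is a simply connected GKM manifold. Each $S^7$ is a linear sphere with the fixed point $(0,1)$, so $M$ is equivariantly formal.

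Over $p=(\infty,\infty)$ the fibre is a product of two linear three-spheres. Their Euler classes $x^2-y^2$ and $x^2-4y^2$ form a regular sequence. Therefore
$$N_p=\mathbb Q[x,y]/(x^2,y^2).$$
The nonzero class $xy$ is divisible by every weight at $p$, since $xy=y(x+cy)$ in $N_p$ for all $c$. So the tuple equal to $xy$ at $p$ and zero elsewhere satisfies all edge conditions. This is true whether they are read in $N_e$ or in $N_p/\alpha_eN_p$.

This tuple is a nonzero torsion element. But $N$ is free and $\rho$ is injective by the localization theorem, so the image of $\rho$ is torsion-free. ∎

The step that fails in [GSZ] is the division by weights in $H_T^*(\pi^{-1}(B^T))$ in the proof of their Theorem 2.5. That module can have torsion even when $N$ is free.

**Proof of Theorem C(2).** Let $M^{(1)}$ be the union of the orbits of dimension at most one in $M$. Then $M^{(1)}\subset M_1$ and $M^T\subset M_0$. By [AFP, Theorem 1.1], restriction identifies $N$ with the image of $H_T^*(M^{(1)})\to H_T^*(M^T)$.

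By Lemma 2.2, elements of $\mathcal G$ extend to $M_1$. Restriction to $M^T$ therefore defines a left inverse $\mathcal G\to N$ of $\rho$. By the localization theorem for $M_0$, its kernel is $\operatorname{Tors}_R\mathcal G$. This gives the splitting.

The inclusion $i\colon F_p\to M$ has normal bundle $F_p\times T_pB$. Thus $i^*i_!$ is multiplication by the product of the weights at $p$. If $\pi$ is $1$-regular, $i_!$ embeds $N_p$ in the torsion-free module $N$. So $\mathcal G$ is torsion-free and $\rho$ is bijective. ∎

## 7. The holonomy hypothesis is needed

We prove Theorem C(3). Fix $n\ge\max(6,j+2)$, and let $T=(S^1)^n$ and $R=\mathbb Q[t_1,\dots,t_n]$.

**The base.** Embed two disjoint copies of $\mathbb RP^2$ in $S^n$. Join their tubular neighbourhoods by a one-handle, and let $Q$ be the closure of the complement. By general position $Q$ is simply connected. By Alexander duality it is rationally acyclic. Its boundary $\Sigma$ is a rational homology sphere with fundamental group $\mathbb Z/2*\mathbb Z/2$. Let $\widetilde\Sigma$ be the double cover with fundamental group $\mathbb Z$, and let $\iota$ be its deck involution.

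Let $K$ be the barycentric subdivision of a smooth triangulation of $\Sigma$. Its vertices $v$ have colours $c(v)\in\{1,\dots,n\}$, distinct on each simplex. The dual cell decomposition makes $Q$ a smooth manifold with corners [Da, §17], with one facet for each vertex and with contractible proper faces. Let $f_i\ge0$ be a defining function for the disjoint union of the facets of colour $i$. Put
$$B=\{(q,z)\in Q\times\mathbb C^n:\ |z_i|^2=f_i(q)\text{ for all }i\}.$$

This is a closed $T$-manifold. Its fixed points correspond to the maximal simplices of $K$, and the weights at each are $t_1,\dots,t_n$. The free part $\operatorname{int}Q\times T$ has complement of codimension two, and orbit inclusions are null-homotopic because there is a fixed point. Hence $B$ is simply connected.

By [AMPZ, Proposition 5.2], a locally standard torus manifold with acyclic proper faces and trivial principal orbit bundle has equivariant cohomology equal to its face ring plus the reduced cohomology of its orbit space. Here this gives
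$$A=\mathbb Q[K].$$
The generator $x_v$ is the Thom class of the submanifold over the facet of $v$. It restricts to $t_{c(v)}$ at the maximal simplices containing $v$, and to zero at the others. By Reisner's criterion [BH, §5.3], $A$ is Cohen–Macaulay of dimension $n$, hence free over $R$. It is evenly graded, so $B$ is GKM.

**Two twisted linear forms.** Let $\widetilde K$ be the lifted triangulation and $\widetilde A=\mathbb Q[\widetilde K]$. Decompose $\widetilde A=\widetilde A^+\oplus\widetilde A^-$ under $\iota$. Sending each nonconstant monomial to the sum of its two lifts identifies $A$ with $\widetilde A^+$.

Choose integral linear forms $s,g\in\widetilde A^-$ such that, on every maximal simplex, all $2\times2$ minors of their coefficient matrix are nonzero. A generic choice works, because the vertices of a simplex lie in distinct $\iota$-orbits.

The complex $\widetilde K$ triangulates a closed connected manifold. By Hochster's formula [BH, §5.3], $\widetilde A$ is Cohen–Macaulay away from its irrelevant ideal $\mathfrak m$, and
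$$H^i_{\mathfrak m}(\widetilde A)\cong\widetilde H^{i-1}(\widetilde\Sigma)\qquad(i<n).$$
Thus $\widetilde A$ has depth exactly two. Since $A$ has depth $n$, the $A$-module $\widetilde A^-$ has depth two. The ideal $(s,g)$ has height two, so $s,g$ is a regular sequence on $\widetilde A$.

**The bundle.** Let $B^\circ$ be the part of $B$ over an open collar of $\Sigma$. Let $\widetilde B^\circ$ be the induced double cover and $\lambda$ the associated real line bundle on $B^\circ$.

A vertex $w$ of $\widetilde K$ determines a component $Y_w$ of $\{z_{c(w)}=0\}$ in $\widetilde B^\circ$. The local equation $z_{c(w)}$ defines an equivariant complex line bundle $\ell_w$ with an invariant section vanishing exactly on $Y_w$. Its weight is $t_{c(w)}$ at the fixed points in $Y_w$ and zero at the others.

Write $s=\sum_wu_w(x_w-x_{\iota w})$ with $u_w\in\mathbb Z$, and put $\ell=\bigotimes_w\ell_w^{u_w}$. The line bundle $\ell\otimes\overline{\iota^*\ell}$ has an antilinear involution $\xi\otimes\bar\eta\mapsto\eta\otimes\bar\xi$ covering $\iota$. It descends to an equivariant real two-plane bundle $V_s$ on $B^\circ$. Over the free part, the invariant sections identify $V_s$ with $\mathbb R\oplus\lambda$. Define $V_g$ in the same way.

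The bundle $\lambda$ is pulled back, by a $T$-invariant map, from a finite-dimensional real projective space. Hence $\lambda^{\oplus2k}$ is equivariantly trivial for some $k\ge1$. The bundles
$$E_1=V_s^{\oplus2k},\qquad E_2=V_s^{\oplus(2k-1)}\oplus V_g$$
are then equivariantly trivial over the free part of $B^\circ$, so they extend to $B$. The complex orientations on the double cover descend, because the complex ranks are even. They extend over $B$, because $B$ is simply connected and $B^\circ$ is connected. Comparing restrictions to the fixed points gives the Euler classes
$$e_1=s^{2k},\qquad e_2=s^{2k-1}g\qquad\text{in }A.$$
Let $M=S(E_1)\times_BS(E_2)$.

**Regularity.** Choose a lift of a fixed point $p$, and let $s_p,g_p\in R$ be the restrictions of $s,g$ there. The torus acts on $F_p$ through the surjection $(s_p,g_p)\colon T\to T^2$. Therefore
$$N_p=H^*_{T^2}(F_p)\otimes_{\mathbb Q[s_p,g_p]}R.$$
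By the condition on minors, $s_p,g_p$ together with any $n-2$ of the $t_i$ form a basis of the linear forms. Hence $\pi$ is $(n-2)$-regular, and so $j$-regular.

**Failure of injectivity.** Since $s,g$ is a regular sequence on $\widetilde A$, there is an exact sequence
$$0\to\widetilde A^-\xrightarrow{(g,-s)}A^2\xrightarrow{(e_1,e_2)}A\to A/(e_1,e_2)\to0.$$
Here $\widetilde A^-$ has depth two and $A$ has depth $n>2$. By the depth lemma, $A/(e_1,e_2)$ has depth zero. It therefore contains a nonzero element killed by every $t_i$.

As $e_1$ is not a zero divisor, the two Gysin sequences embed $A/(e_1,e_2)$ in $H_T^*(M)$. The resulting nonzero class restricts to zero in every $N_p$, because $t_1$ acts injectively on $N_p$. Thus $\rho$ is not injective. ∎
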